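\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ovk}{\overline\kappa}

\begin{document}

\title[Completions and singularities of $\Q$-homology planes]{Completions and singularities of $\Q$-homology planes.\\ A short proof of Palka's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palka determined the balanced completions and the singular loci of singular $\Q$-homology planes which have no $\C^1$-ruling and whose smooth locus is not of general type. We derive his theorem directly from the general theory of open surfaces. One Euler characteristic, computed on a del Pezzo surface, replaces the classification of exceptional planes. An inspection of paths in singular fibers replaces the classification of $\C^*$-ruled planes.
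\end{abstract}

\maketitle

The ground field is $\C$, and (co)homology has rational coefficients.

\section{Main result}

A normal algebraic surface with the homology of a point is called a \emph{$\Q$-homology plane}. The singular ones with smooth locus of non-general type were classified by Palka in \cite{Pal11,Pal13,Pal12}, after earlier work of Fujita \cite{Fuj82} and Miyanishi--Sugie \cite{MS91}. We give a short proof of the following outcome of that classification, which is \cite[Theorem 1.1]{Pal12}. The terminology is recalled in section \ref{sec:prelim}.

\begin{theorem}[Palka]\label{thm:main}
Let $S_0$ be the smooth locus of a singular $\Q$-homology plane $S'$. Suppose that $\ovk(S_0)\neq2$ and that $S'$ has no $\C^1$-ruling.
\begin{enumerate}[(1)]
\item If $S'$ has an untwisted $\C^*$-ruling over $\C^1$ with at least two singular fibers, then it has exactly two strongly balanced completions. Otherwise it has exactly one balanced completion.
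\item If $S'$ has several singular points, then there are two of them and they are of type $A_1$. They lie on one fiber of a twisted $\C^*$-ruling of $S'$, and this is the only fiber isomorphic to $\C^1$.
\item If $S'$ has a non-cyclic quotient singularity, then $S'\cong\C^2/G$ for a small finite non-cyclic $G<GL(2,\C)$, or $S'$ has a twisted $\C^*$-ruling. Such a ruling has exactly one fiber isomorphic to $\C^1$. This fiber is of type (A)(iv), and the singular point lies on it and has Dynkin type $D_k$, $k\geq4$.
\end{enumerate}
\end{theorem}

Completions are counted up to isomorphism. Type $D_k$ refers to the shape of the graph of the minimal resolution; the singularity need not be Du Val (see \ref{rem:Dk}).

The original proof rests on the classifications of exceptional planes \cite{Pal11} and of non-logarithmic planes \cite{Pal13}, both of which use the logarithmic Bogomolov--Miyaoka--Yau inequality. It also uses the rationality theorem of Gurjar, Pradeep and Shastri, the classification of weighted graphs \cite{FKZ07}, and the nine-case analysis in \cite[4.9]{Pal12}. We use none of these. Beyond textbook material we need only the general theorems on open surfaces listed in \ref{ssec:open}, which underlie the original proof too. The other results of \cite{Pal12}, such as those on moduli and on affine lines, are not treated here.

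There are two main simplifications. First, a plane with no suitable pencil of curves has a cyclic cover of degree at most $6$ which is the complement of an elliptic curve in a Gorenstein del Pezzo surface. Comparing Euler characteristics shows that the plane has a single singular point and that this point is cyclic, so such planes need not be classified. Second, the fibers of a $\C^*$-ruling are sorted only by whether they meet the boundary in a connected set, and no Kodaira dimension is computed. A reader who accepts the structure theorem \cite[1.1, 1.2]{Pal13}, as \cite{Pal12} does, can skip section \ref{sec:nongeneral}.

Several ingredients are known and are reproved for completeness. Lemma \ref{lem:rigid} is a simple case of the theory in \cite{Dai03,FKZ07}. The fibers in \ref{lem:fiber} and in section \ref{sec:ruled} have been described in \cite{Fuj82,MS91,Pal12}. Lemma \ref{lem:top} is in \cite[\S3]{Pal13}, and its affineness argument is Fujita's. The torus action in \ref{prop:pencil} comes from \cite{Pal13}. Lemma \ref{lem:contract} adapts \cite[3.2]{Pal11}, and Step 2 of \ref{prop:nopencil} is a version of the treatment of Fujita's boundaries of type (H) in \cite[\S4]{Pal11}. Index one covers are a standard tool, and Palka noticed after classifying the exceptional planes that they are quotients of smooth ones. We have not seen the count in Steps 3 and 4 of \ref{prop:nopencil} elsewhere.

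\section{Preliminaries}\label{sec:prelim}

\subsection{Divisors and balanced completions}

A \emph{$b$-curve} is a smooth rational curve of self-intersection $b$. A chain of $(-a_i)$-curves is written $[a_1,\dots,a_n]$. For a component $A$ of a reduced snc-divisor $D$ put $\beta(A)=A\cdot(D-A)$. We call $A$ a \emph{tip} if $\beta(A)\leq1$ and \emph{branching} if $\beta(A)\geq3$. A \emph{twig} is a chain of rational non-branching components containing a tip. The blow-up of a node of $D$ is \emph{subdivisional}, and that of any other point of $D$ is \emph{sprouting}.

A \emph{completion} of a normal surface is an open embedding into a complete normal surface whose complement $D$ is an snc-divisor in the smooth locus. Morphisms of completions commute with the embeddings. Suppose that the dual graph of $D$ is a tree. The completion is \emph{balanced} if each rational non-branching component of $D$ has self-intersection $0$ or at most $-2$.\footnote{The chain $[1]$ is also allowed in \cite[2.7]{Pal12}. As in \cite[2.9]{Pal12}, it must be understood to be a whole connected component of $D$, since otherwise one could blow up any general point of a branching component. This case does not occur for affine surfaces.} The connected components of the union of these curves are the \emph{segments}. A balanced completion is \emph{strongly balanced} if
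\begin{itemize}
\item each segment is $[0]$, $[0,0,0]$, $[a_1,\dots,a_n]$ or $[0,0,a_1,\dots,a_n]$ with all $a_i\geq2$, and
\item when segments $[0]$ or $[0,0,0]$ occur, one of them is adjacent to a component of self-intersection $0$.
\end{itemize}

Let $A\subseteq D$ be a $0$-curve with $\beta(A)=2$. Blowing up one of the two nodes on $A$ and contracting $A$ gives an \emph{elementary transform at $A$}. The self-intersection of one neighbor of $A$ drops by one and that of the other grows by one. The two choices are inverse to each other.

\begin{lemma}\label{lem:rigid}
Let $\mathcal F$ be a nonempty family of completions of a normal surface. Assume that in each member every rational non-branching boundary component $A$ with $A^2\geq-1$ is a $0$-curve with $\beta(A)=2$, and that both elementary transforms at $A$ belong to $\mathcal F$. Then every balanced completion is isomorphic to a member of $\mathcal F$.
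\end{lemma}

\begin{proof}
Let $V'$ be balanced. Choose $V\in\mathcal F$ and a completion $Z$ dominating $V$ and $V'$ so that $Z$ has as few boundary components as possible. Suppose that $Z\to V'$ contracts a $(-1)$-curve $\wt A$. This curve is non-branching, and by minimality it is not contracted in $V$. Its image $A\subseteq V$ is non-branching and $A^2\geq-1$, so $A^2=0$ and $\beta(A)=2$. Hence $Z\to V$ blows up a point of $A$, which is a node because $\wt A$ is non-branching. Contracting $\wt A$ gives a completion which dominates $V'$ and an elementary transform of $V$, contrary to minimality. Thus $V'=Z$ dominates $V$. Since the boundary of $V'$ has no non-branching $(-1)$-curve, $V'\cong V$.
\end{proof}

\subsection{Rational rulings}

A $\PP^1$-, $\C^1$- or $\C^*$-\emph{ruling} is a morphism onto a smooth curve with the indicated general fiber. A \emph{pencil} on a surface will mean a $\C^1$- or $\C^*$-ruling of a nonempty open subset of its smooth locus.

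We recall the standard facts on $\PP^1$-rulings of smooth projective surfaces (see \cite[\S4]{Fuj82}, \cite[V.4.3]{BHPV}). Every $0$-curve is a fiber of such a ruling. A reducible fiber is an snc tree of negative rational curves, and successive contractions of $(-1)$-curves reduce it to any prescribed component of multiplicity one. We write $F-\Gamma$ for the union of the components of $F$ which are not in $\Gamma$. The \emph{path} between two components is the chain joining them, ends included.

\begin{lemma}\label{lem:fiber}
Let $F$ be a fiber of a $\PP^1$-ruling of a smooth projective surface.
\begin{enumerate}[(i)]
\item Let $\Gamma$ be the path between two components $P,P'$ of multiplicity one, possibly equal. Each connected component of $F-\Gamma$ contracts to a smooth point, hence contains a $(-1)$-curve.
\item Let $F$ be obtained from a fiber $F'$ by blow-ups, not all subdivisional, whose exceptional locus has only one $(-1)$-curve $C$. Then $F-C$ has a connected component containing the proper transform of $F'$, and at most one other, which is a chain.
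\item Let $C$ be the only $(-1)$-curve of $F$. Then $F$ is built from a smooth fiber $A_0$ by creating curves $A_1,\dots,A_n=C$, $n\geq2$, each from a point of the preceding one, and $A_2$ from $A_0\cap A_1$. Their multiplicities $1,1,2,\dots$ do not decrease.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Contract $F$ to $P$ and rebuild it in the following order. First make the blow-ups needed to create $P'$. They are sprouting, as $P'$ has multiplicity one, and they give a chain from $P$ to $P'$. Then make subdivisional blow-ups as long as any is required. The result is $\Gamma$, and the remaining blow-ups lie over its smooth points.

(ii) Since $C$ is unique, each blow-up after the first is centered on the curve created just before. So the curves created by the last sprouting blow-up and by the later ones form a twig of $F$ containing $C$.

(iii) The same remark applies to a contraction of $F$ to a smooth fiber $A_0$. As $A_0$ is not a $(-1)$-curve in $F$, there is a second center and it lies on $A_0$.
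\end{proof}

Extend a $\C^*$-ruling of a normal surface to a $\PP^1$-ruling of a completion of its minimal resolution. The horizontal part of the boundary is either an irreducible $2$-section $H$ or a sum of two sections. The ruling is called \emph{twisted} or \emph{untwisted}, respectively. In the twisted case let $F$ be a fiber containing no $(-1)$-curve of the boundary. It is of \emph{type (A)(iv)}, in the notation of \cite[4.9]{Pal12}, if
\begin{itemize}
\item $F$ arises from a fiber $[2,1,2]$, whose middle curve meets $H$, by blow-ups which are subdivisional for the union of the fiber and $H$, and
\item $H$ meets $F$ in a tip.
\end{itemize}
When a fiber is said to be isomorphic to $\C^1$, it is taken with its reduced structure.

\subsection{Open surfaces}\label{ssec:open}

We use the following general theorems.

\begin{enumerate}[(a)]
\item \emph{Structure theorems} (Miyanishi--Tsunoda \cite{MT84} and Kawamata; see \cite[Ch.~2, \S\S5--6]{Miy01}). Let $U$ be a smooth surface without complete curves whose boundary is not negative definite. If $\ovk(U)\in\{-\infty,1\}$, then $U$ has a pencil.
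\item \emph{Addition} \cite{Kaw78}. If a smooth surface $U$ dominates a smooth curve $B$ with irreducible general fiber $f$, then $\ovk(U)\geq\ovk(f)+\ovk(B)$.
\item \emph{Minimal models and abundance} (\cite[Ch.~3--4]{KM98}, \cite{Fuj84}). Let $T$ be a reduced snc-divisor on a smooth projective surface, with $\kappa(K+T)=0$. Then there is a birational morphism onto a projective dlt pair $(V,\Delta)$, where $\Delta$ is the direct image of $T$ and $K_V+\Delta\sim_\Q0$. A projective klt surface whose canonical divisor is not pseudo-effective has a birational morphism onto a projective klt surface which is $\PP^1$-ruled or has Picard rank one.
\end{enumerate}

Here klt singularities are the quotient singularities $\C^2/G$, with $G<GL(2,\C)$ finite and \emph{small}, that is, acting freely off the origin. In the dlt pair above $V$ is klt, and $\Delta$ is snc on the smooth locus of $V$. At a singular point of $V$ on $\Delta$ the pair is analytically $(\C^2,\{x=0\})/G$, with $G$ small, cyclic and diagonal.

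\subsection{Basic properties of $\Q$-homology planes}

From now on $S'$ is a singular $\Q$-homology plane with smooth locus $S_0$. Let $S\to S'$ be any resolution, with reduced exceptional divisor $E$. Let $(\ov S,D)$ be a completion of $S$, and put $T=D+E$.

\begin{lemma}\label{lem:top}\
\begin{enumerate}[(i)]
\item The dual graph of $D$ is a tree, and $H^1(\ov S)\to H^1(D)$ is onto.
\item The components of $T$ form a basis of $H^2(\ov S)$.
\item $D$ supports a divisor of positive self-intersection, and $S'$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
Acyclicity of $S'$ and duality give $H_c^{4-i}(S)\cong H_i(S)\cong H_i(E)$ for $i>0$. In particular $H^1_c(S)=0$, so $D$ is connected. Consider the exact sequence of mixed Hodge structures
$$H^1(\ov S)\to H^1(D)\to H^2_c(S)\to H^2(\ov S)\to H^2(D)\to H^3_c(S).$$
The third arrow is injective, as $E$ is negative definite. So the first is onto, and $H^1(D)$ has no part of weight $0$. This gives (i). The last arrow is zero, because $H^2(D)$ has weight $2$ while $H^3_c(S)\cong H^1(E)^\vee(-2)$ has weights at least $3$. Thus $b_2(\ov S)$ is the number of components of $T$, and the orthogonal complement of the components of $D$ is spanned by those of $E$. The form on this span is definite, so (ii) follows.

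A complete curve in $S$ has class $\sum e_iE_i$. If it is not in $E$, then it meets each $E_i$ non-negatively, so all $e_i\leq0$, which is absurd. Hence $S'$ contains no complete curve. Write an ample class as $A=A_D+A_E$ according to (ii). Since $A\cdot A_D=A^2-A_E^2>0$, the positive part $M$ of $A_D$ is nonzero. It satisfies $M\cdot C\geq A\cdot C>0$ for each component $C$ of $M$. Positivity on components survives if we add an adjacent component of $D$ with a small positive coefficient. So we may assume that $M$ has support $D$. By Nakai's criterion $M$ is ample on the completion $S'\cup D$ of $S'$.
\end{proof}

Suppose $\ov S$ has a $\PP^1$-ruling. Let $h$ be the number of horizontal components of $T$, and let $\sigma(F)$ be the number of components of a fiber $F$ which are not in $T$. Comparing (ii) with $b_2(\ov S)=2+\sum_F(\#F-1)$ gives Fujita's relation
\begin{equation}\label{eq:count}
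\sum_F(\sigma(F)-1)=h-2.
\end{equation}

\section{Smooth locus of non-general type}\label{sec:nongeneral}

\subsection{Planes with a pencil}

\begin{proposition}\label{prop:pencil}
Suppose that $S'$ has a pencil but has no $\C^1$-ruling and no $\C^*$-ruling. Then it has only one singular point. If this is a quotient singularity with small group $G$, then $S'\cong\C^2/G$.
\end{proposition}

\begin{proof}
Choose $\ov S$ so that $T$ is snc and misses the domain of the pencil, and so that the pencil extends to a $\PP^1$-ruling. A general fiber $f$ has $f\cdot T\leq2$, and $f\cdot D\geq1$ because $S'$ is affine. The ruling does not descend to $S'$, so $f\cdot E\geq1$. Hence the horizontal part of $T$ consists of two sections $H\subseteq D$ and $H'\subseteq E$. Contract vertical $(-1)$-curves of $T$ until none is left.

In a fiber $F$, the path $\Gamma$ between the components met by $H$ and $H'$ is not contained in $T$, since $D\cap E=\emptyset$. By \eqref{eq:count} all $\sigma(F)$ equal $1$, and then $F=\Gamma$ by \ref{lem:fiber}(i). So every vertical component of $T$ is joined within $T$ to $H$ or to $H'$. Thus $E$ is connected and its image $s$ is the only singular point.

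As each $H+F+H'$ is a chain, $\ov S$ arises from a $\PP^1$-bundle with two disjoint sections by blowing up nodes of such chains. The fiberwise $\C^*$-action on the bundle therefore lifts to $\ov S$ and descends to $S'$. General orbits tend to $s$, so $\mathcal O(S')$ is positively graded with vertex $s$. In particular $\pi_1(S_0)$ is the local fundamental group at $s$.

If $s$ is a quotient singularity, this group is $G$. Let $Y$ be the normalization of $S'$ in the universal cover of $S_0$. It has one point over $s$, and this point is smooth. A finite cover of $\C^*$ acts on $Y$ and commutes with $G$. So $\mathcal O(Y)$ is positively graded and regular at its vertex $\mathfrak m$. It is then the polynomial ring on a graded $G$-invariant complement of $\mathfrak m^2$ in $\mathfrak m$, and $S'\cong\C^2/G$.
\end{proof}

\subsection{Smooth locus of Kodaira dimension zero}

\begin{lemma}\label{lem:contract}
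Suppose that $S'$ has no pencil. Let $\varphi\colon\ov S\to V$ be a birational morphism onto a normal projective surface with $K_V+\varphi_*T\sim_\Q0$. Then $\varphi$ contracts only components of $T$.
\end{lemma}

\begin{proof}
Suppose it contracts a curve $L\not\subseteq T$. Let $U$ be the complement in $S_0$ of the exceptional locus of $\varphi$. Then $V\setminus U$ is the union of $\varphi_*T$ and a finite set, so pushing forward logarithmic pluricanonical forms gives $\ovk(U)\leq0$.

If $b_1(\ov S)=0$, then by \ref{lem:top}(ii) a positive multiple of $L$ is linearly equivalent to a divisor supported on $T$. This gives a non-constant morphism $U\to\C^*$. If $b_1(\ov S)>0$, then the Albanese image of $\ov S$ is a curve of positive genus, since $p_g(\ov S)=0$ by \ref{lem:top}(ii). In both cases, after Stein factorization, $U$ dominates a curve with $\ovk\geq0$ and the general fiber is irreducible. By \ref{ssec:open}(b) this fiber has $\ovk\leq0$. It is not complete, so it is $\C^1$ or $\C^*$, a contradiction.
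\end{proof}

The \emph{index} of $\C^2/G$, for $G$ small, is the order of the group $\det G$. Index one means Du Val. The next fact is well known (cf. \cite{AN06}).

\begin{lemma}\label{lem:index}
A quotient singularity of index two is cyclic.
\end{lemma}

\begin{proof}
If the image $\ov G$ of $G$ in $PGL(2,\C)$ is cyclic, then $G$ is abelian and small, hence cyclic. Otherwise $\ov G$ is dihedral or polyhedral, and its involutions generate a subgroup of index $1$ or $3$. So their lifts generate a subgroup of $G$ of the same index. Such a lift has eigenvalues $\pm\lambda$ and is not a reflection, so its determinant is not $-1$. Thus $\det\colon G\to\{\pm1\}$ is trivial on a subgroup of odd index, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nopencil}
If $\ovk(S_0)\neq2$ and $S'$ has no pencil, then $S'$ has only one singular point, and it is a cyclic quotient singularity.
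\end{proposition}

\begin{proof}
By \ref{ssec:open}(a) we have $\ovk(S_0)=0$. Take $T$ snc, and let $(V,\Delta)$ be as in \ref{ssec:open}(c).

\smallskip\noindent\emph{Step 1: $V\setminus\Delta=S'$.}
By \ref{lem:top}(iii), $D$ cannot be contracted. So $K_V\equiv-\Delta$ is not pseudo-effective, and \ref{ssec:open}(c) gives a further morphism $V\to V'$. The direct image $\Delta'$ of $\Delta$ satisfies $K_{V'}+\Delta'\sim_\Q0$, so $\ov S\to V'$ contracts only components of $T$ by \ref{lem:contract}. A general fiber of a $\PP^1$-ruling of $V'$ would meet $\Delta'$ twice and give a pencil. Hence $V'$ has Picard rank one, and $\Delta'$ is irreducible by \ref{lem:top}(ii). It is the image of $D$, so $E$ is contracted to klt points off $\Delta'$.

The divisor $K_V+\Delta$ is the pull-back of $K_{V'}+\Delta'$, since their difference is exceptional and numerically trivial. A component of $E$ surviving in $V$ would thus have discrepancy $-1$ over a klt point, which is impossible. So $V\setminus\Delta=S'$. In particular $S'$ has only quotient singularities.

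\smallskip\noindent\emph{Step 2: $\Delta$ is irreducible.}
The dual graph of $\Delta$ is a tree. Adjunction for a component $\Delta_i$ of genus $g_i$ reads
$$0=2g_i-2+\beta(\Delta_i)+\sum_j(1-1/d_j),$$
where the $d_j\geq2$ are the orders of the singular points of $V$ on $\Delta_i$. Suppose $\Delta$ is reducible. Then it is a chain of rational curves, its inner components lie in the smooth locus of $V$, and each tip carries exactly two singular points, of type $A_1$. In particular all $\Delta_i^2$ are integers. Contract inner $(-1)$-curves until none is left.

If some $\Delta_i^2\geq0$, blow up nodes on $\Delta_i$ until $\Delta_i^2=0$. Its preimage on the minimal resolution is then $[0]$ or $[2,1,2]$. So it supports a fiber of a $\PP^1$-ruling, whose general fiber meets $\Delta$ twice. This gives a pencil, which is excluded. Hence the tips have $\Delta_i^2\leq-1$ and the inner components have $\Delta_i^2\leq-2$. Then $\Delta\cdot\Delta_i\leq0$ for all $i$, so $\Delta$ is negative semidefinite, contrary to \ref{lem:top}(iii).

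Thus $\Delta$ is irreducible, $V$ has Picard rank one, and $\Delta$ is ample.

\smallskip\noindent\emph{Step 3: the index one cover.}
Let $m>0$ be minimal with $m(K_V+\Delta)\sim0$. Extracting an $m$-th root $\omega$ of an $m$-canonical form with divisor $-m\Delta$ gives a connected normal cyclic cover $W\to V$ of degree $m$, \'etale over the smooth locus. The Galois group acts on $\omega$ by a faithful character. The preimage $\Delta_W$ of $\Delta$ is ample, and $K_W+\Delta_W\sim0$.

Over a singular point $\C^2/G$, the surface $W$ is locally a disjoint union of copies of $\C^2/G_0$, where $G_0$ is the kernel of the action of $G$ on the pull-back of $\omega$ to $\C^2$. Off $\Delta$ this action is by the determinant. On $\Delta$ it is the action on $x^{-1}dx\wedge dy$, which is faithful. So $W$ has only Du Val singularities, a point of $S'$ of index $r$ has $m/r$ preimages, and $\Delta_W$ is a smooth curve in the smooth locus of $W$.

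Being ample and anticanonical, $\Delta_W$ is a connected curve of genus one. A generator of the Galois group multiplies the residue of $\omega$ on $\Delta_W$ by a primitive $m$-th root of unity. Hence $m\leq6$.

The minimal resolution $\wt W$ of $W$ has $-K_{\wt W}$ nef and big, so it is rational. Let $N$ be the number of its exceptional curves. Then $b_2(\wt W)\geq N+1$, and Noether's formula gives
\begin{equation}\label{eq:noether}
\chi(W)\geq3,\qquad \chi(W)+N=\chi(\wt W)=12-K_{\wt W}^2\leq11,
\end{equation}
where $\chi$ is the topological Euler characteristic. Let $r_1,\dots,r_q$ be the indices of the singular points of $S'$. Since $\chi(S')=1$ and $\chi(\Delta_W)=0$, we also have
\begin{equation}\label{eq:euler}
\chi(W)=m\Big(1-\sum_{i=1}^q\big(1-1/r_i\big)\Big).
\end{equation}

\smallskip\noindent\emph{Step 4: counting.}
As $m\leq6$ and $\chi(W)\geq3$, equation \eqref{eq:euler} leaves two cases:
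\begin{itemize}
\item all $r_i$ equal $1$, and $\chi(W)=m\geq3$;
\item one $r_i$ equals $2$, the others equal $1$, $m=6$ and $\chi(W)=3$.
\end{itemize}
Let $n$ be the total number of curves in the minimal resolutions of the Du Val points of $S'$. In the first case $N=mn$, so $m(n+1)\leq11$ and $n\leq2$. In the second case $N=6n+3n'\leq8$ for some integer $n'\geq0$, so $n\leq1$. Together with \ref{lem:index}, this shows that all singular points are cyclic.

Suppose $q\geq2$. Then $(m,n)=(3,2)$ in the first case and $(n,n')=(1,0)$ in the second. In both cases $\chi(W)=3$ and the singular locus of $W$ consists of six points of type $A_1$. By \eqref{eq:noether}, $K_{\wt W}^2=3$ and $b_2(\wt W)=7$. So $K_{\wt W}$ and the six disjoint $(-2)$-curves span a sublattice of finite index in the unimodular lattice $H^2(\wt W,\Z)$. Its discriminant $3\cdot2^6$ is not a square, a contradiction.
\end{proof}

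\section{$\C^*$-ruled $\Q$-homology planes}\label{sec:ruled}

\subsection{Properties of $\C^*$-rulings}

Fix a $\C^*$-ruling of $S'$. Let $S$ be the minimal resolution, and choose $\ov S$ so that the ruling extends to a $\PP^1$-ruling $p\colon\ov S\to B$. Then $E$ is vertical. The injection $H^1(B)\to H^1(S)$ factors through $H^1(S')=0$, so $B\cong\PP^1$. By \ref{lem:top}(i), $D$ is a tree of rational curves.

Let $D_h$ be the horizontal part of $D$ and let $F$ be a fiber. Since $D$ is connected, each connected component of the set $F\cap D$ meets $D_h$. So there are at most two of them, and they may be points. We call $F$ \emph{split} if there are two. Then $D_h$ meets $F$ transversally at two points, which lie on components of multiplicity one.

\begin{lemma}\label{lem:F0}
At most one fiber, denoted by $F_\infty$, is contained in $D$. Among the other fibers all except one, denoted by $F_0$, are split with $\sigma=1$. If the ruling is untwisted with base $\C^1$, then $F_0$ is split and $\sigma(F_0)=2$. Otherwise $F_0$ is not split and $\sigma(F_0)=1$.
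\end{lemma}

\begin{proof}
A fiber with $\sigma=0$ lies in $D$ and is not split. By \ref{lem:top}(ii) there is at most one. Now we use that $D$ is a tree.

In the twisted case the non-split fibers are the two fibers over the branch points of $D_h\to B$. By \eqref{eq:count} one fiber has $\sigma=0$ and all others have $\sigma=1$.

In the untwisted case the only non-split fiber is the one in which the two sections are joined within $D$. If it is not contained in $D$, then the base is $\PP^1$ and \eqref{eq:count} gives $\sigma=1$ for all fibers. If it is contained in $D$, then the base is $\C^1$, and \eqref{eq:count} gives $\sigma=2$ for one other fiber and $\sigma=1$ for the rest.
\end{proof}

We now contract $(-1)$-curves of $D$ in the fibers other than $F_\infty$ until none is left. This changes neither $S$, nor the numbers $\sigma(F)$, nor the set of split fibers. The divisor $D$ stays snc, except possibly along a non-split $F_0$. From now on, \emph{no $(-1)$-curve of a fiber $F\neq F_\infty$ lies in $T$}. We will use repeatedly that a connected curve in $T$ lies either in $D$ or in $E$.

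\subsection{Singular fibers}

\begin{lemma}\label{lem:split}
Let $F$ be a split fiber.
\begin{enumerate}[(i)]
\item If $\sigma(F)=1$, then $F\cap E=\emptyset$ and the reduced fiber of $S'$ is $\C^*$. If moreover $F$ is reducible, then the fiber of $S'$ is multiple and $F\cap D$ consists of two twigs of $D$.
\item If $\sigma(F)=2$, then $F\cap E$ is a chain or is empty. At least one connected component of $F\cap D$ is a point or a twig of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the path between the components met by $D_h$. As $F$ is split, $\Gamma$ has a component $C\not\subseteq T$. By \ref{lem:fiber}(i), each connected component of $F-\Gamma$ also has a component which is not in $T$.

(i) Here $F=\Gamma$, and both sides of $C$ lie in $D$. If $F$ is reducible, then $C$ has multiplicity at least two by \ref{lem:fiber}(iii), so both sides are nonempty.

(ii) Let $C'$ be the second component which is not in $T$. If $C'\subseteq\Gamma$, then $F=\Gamma$. The two outer parts of $F-C-C'$ lie in $D$, the middle part is $F\cap E$, and we are done.

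Otherwise $\Gamma-C\subseteq D$, and $Z=F-\Gamma$ is connected with $C'$ as its only $(-1)$-curve. Since $Z$ meets just one component of $\Gamma$, it misses one side of $C$. This side gives the required twig, or a point if it is empty.

Apply \ref{lem:fiber}(ii) to the contraction of $Z$. We get $F-C'=R\sqcup R'$, where $R\supseteq\Gamma$ is connected and $R'$ is a chain or is empty. We have $R'\subseteq E$, since otherwise $R'$ would be a connected component of $F\cap D$ missing $D_h$. As $S'$ is affine, $C'$ meets $D$, so its neighbor in $R$ lies in $D$. The curve $R-\Gamma$, if nonempty, is connected and contains this neighbor, so it lies in $D$. Hence $F\cap E=R'$.
\end{proof}

By \ref{lem:F0} and \ref{lem:split}(i), we have $E\subseteq F_0$.

\begin{lemma}\label{lem:nonsplit}
Suppose that $E$ is not a chain, that is, it is disconnected or branched. Then the ruling is twisted, $F_0$ gives the only fiber of $S'$ isomorphic to $\C^1$, and one of the following holds:
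\begin{enumerate}[(i)]
\item $F_0=[2,1,2]$ and $E$ consists of its two tips;
\item $F_0$ is of type (A)(iv) and the dual graph of $E$ is $D_k$, $k\geq4$, with two of its three maximal twigs equal to $[2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{lem:split}, $F_0$ is not split. So it has a single component $C\not\subseteq T$, which is its only $(-1)$-curve, and $E$ is a union of connected components of $F_0-C$. Let $A_0,\dots,A_n=C$ be as in \ref{lem:fiber}(iii).

We claim that $A_0+A_1\subseteq E$. If all of $A_2,\dots,A_n$ come from subdivisional blow-ups, then $F_0$ is a chain with tips $A_0,A_1$, and $E$ must contain both sides of $C$. Otherwise the claim follows from \ref{lem:fiber}(ii) with $F'=A_0+A_1$.

Thus $D_h$ meets only multiple components of $F_0$. Since $D_h\cdot F_0=2$, the ruling is twisted and $D_h$ meets $F_0$ at one point, transversally, on a component $A_j$ of multiplicity two. The paths from $A_0$ and from $A_1$ to $A_j$ join $E$ to $D$, so both contain $C$. If $j=2$, these paths share only $A_2$. Then $C=A_2$ and we get (i).

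Let $j\geq3$. The curves $A_2,\dots,A_j$ all have multiplicity two, so $A_3,\dots,A_j$ come from sprouting blow-ups. Their centers lie on the images of $D_h$, because $D_h$ meets $A_j$. It follows that $A_0$ and $A_1$ are $(-2)$-tips meeting $A_2$, and that $C$ lies on the path $\Gamma$ from $A_2$ to $A_j$. If some $A_i$ with $i>j$ were off this path, then so would be all later curves, including $C$. So each such $A_i$ comes from a node of the path. Hence $F_0=A_0\cup A_1\cup\Gamma$ and $A_j$ is a tip, so $F_0$ is of type (A)(iv). Since $A_j\not\subseteq E$, the divisor $E$ is the connected component of $F_0-C$ containing $A_0+A_1+A_2$. It is not a chain, so we get (ii).

It remains to identify the fiber of $S'$. Let $X$ be the surface obtained from $\ov S$ by contracting $E$, with the induced ruling $p'$, and let $\ov C$ be the image of $C$. By the Leray sequence, $R^1p'_*\mathcal O_X\subseteq R^1p_*\mathcal O_{\ov S}=0$. The fibers are curves, so $R^1p'_*$ is right exact. Hence $H^1(\mathcal O_{\ov C})=0$ and $\ov C\cong\PP^1$. As $F_0$ is a tree and $F_0\cap D$ is connected, $C$ meets $D$ in one point. So this fiber of $S'$ is $\C^1$. All the others are $\C^*$ by \ref{lem:split}(i).
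\end{proof}

\section{Completions and singularities}

\begin{lemma}\label{lem:twig}
If a twig of the boundary of some completion of $S'$ contains a $0$-curve, then $S'$ has a $\C^1$-ruling.
\end{lemma}

\begin{proof}
If the $0$-curve is not a tip, elementary transforms at it turn its neighbor on the side of the tip into a $0$-curve. By induction we may assume that a tip $A$ is a $0$-curve. We have $A\cdot E=0$, and $A\cdot D=1$ because $D\neq A$ by \ref{lem:top}(iii). So the $\PP^1$-ruling with fiber $A$ induces a $\C^1$-ruling of $S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Suppose first that $S'$ has an untwisted $\C^*$-ruling over $\C^1$. We show that it has at least two singular fibers and that there are exactly two strongly balanced completions.

Use the model of section \ref{sec:ruled} and write $D_h=H+H'$. By \ref{lem:fiber}(i) we can contract $F_\infty$ to the path between $H$ and $H'$, and then to a $0$-curve. The sections stay disjoint, and $D$ is snc because all other fibers are split. Let $n$ be the number of reducible fibers other than $F_0$. By \ref{lem:split}, each of them attaches one twig to $H$ and one to $H'$, and we may assume that $F_0$ attaches to $H$ either a twig or nothing.

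If $n=0$, then $F_\infty+H$ lies in a twig of $D$, which \ref{lem:twig} forbids. So $n\geq1$, and the ruling of $S'$ has a multiple fiber besides the reducible one. Both $H$ and $H'$ are branching, for otherwise $F_\infty$ would again lie in a twig. Hence all non-branching components of $D$ other than $F_\infty$ have self-intersection at most $-2$.

Put $c=H^2+H'^2=(H-H')^2$. The class $H-H'$ is orthogonal to $F_\infty$, and by \ref{lem:top}(ii) it is not proportional to $F_\infty$. So $c<0$ by the Hodge index theorem. Elementary transforms at $F_\infty$ give balanced completions $V_k$ of $S'$, $k\in\Z$, with
$$(H^2,H'^2)=(k,c-k).$$
They are pairwise non-isomorphic, since an isomorphism extending the identity of $S'$ preserves $H$. By \ref{lem:rigid} there are no other balanced completions. Finally, $V_k$ is strongly balanced exactly when a neighbor of the segment $F_\infty=[0]$ is a $0$-curve, that is, for the two values $k=0$ and $k=c$.

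Suppose now that $S'$ has no untwisted $\C^*$-ruling over $\C^1$. Take any completion and contract non-branching $(-1)$-curves of the boundary until none is left. The boundary stays snc because it is a tree. Suppose that a rational non-branching component $A$ has $A^2\geq0$. After blow-ups on $A$, made at nodes whenever $A$ contains one, it becomes a non-branching $0$-curve. By \ref{lem:twig} it is not a tip. So it is a fiber of a $\PP^1$-ruling for which its two neighbors are sections. This gives an untwisted $\C^*$-ruling of $S'$, whose base is $\C^1$ by \ref{lem:F0}, a contradiction. Thus all rational non-branching components have self-intersection at most $-2$. The completion is balanced, and by \ref{lem:rigid} it is the only balanced one.

(2), (3) Suppose that $S'$ has several singular points or a non-cyclic quotient singularity. By \ref{prop:nopencil} it has a pencil. If it has no $\C^*$-ruling, then by \ref{prop:pencil} it has one singular point and $S'\cong\C^2/G$, with $G$ small and non-cyclic. If it has a $\C^*$-ruling, then \ref{lem:nonsplit} applies to every such ruling. Case (i) of that lemma gives (2), and case (ii) gives (3).
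\end{proof}

\begin{remark}\label{rem:Dk}
The singularity in \ref{thm:main}(3) need not be Du Val. Start from a fiber $[2,1,2]$ whose middle curve meets the $2$-section. Blow up twice on the $2$-section, and then blow up the common point of the two new curves. The last curve $C$ has multiplicity $4$, and $E$ consists of a $(-2)$-curve with twigs $[2]$, $[2]$, $[3]$. With one split fiber $[2,1,2]$ added, the construction \cite[4.11]{Pal12} gives a $\Q$-homology plane, and $\ovk(S_0)=1$ by \cite[4.9]{Pal12}. This example plays no role in the proof.
\end{remark}

\end{document}
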